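# Field Redefinitions and Finite Green's Functions in a Minimal Basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eliminating redundant operators from an effective field theory (EFT) is known to produce infinite Green's functions and infinite field anomalous dimensions $\gamma_\phi$. We show that this depends on which minimal basis is used. Under a condition that can be checked at one loop, a scalar EFT has a minimal basis, with finite $\epsilon$-dependent coefficients, in which all Green's functions and $\gamma_\phi$ are finite to all loop orders. No additional couplings or sources are needed. The $O(n)$ EFT at dimension six has exactly one such basis for $n\neq4$, and none for $n=4$. For this theory we also obtain the poles of $\gamma_\phi$ in an arbitrary minimal basis to all orders, and show that a different choice of redundant operators removes them for every $n$.

## 1 Introduction

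Lagrangians that differ by a field redefinition have the same $S$-matrix [1–3], and this freedom allows an EFT to be written in a minimal operator basis. The reduction has a cost off shell. An infinite two-loop field anomalous dimension was found in ref. [4]. Manohar, Pagès and Roosmale Nepveu [5] traced it to the running of the eliminated couplings, and concluded that Green's functions and $\gamma_\phi$ stay finite only if the redundant operators are retained. Further examples occur at higher loops [6]. Thomsen [7] restored finiteness by adding non-minimal source terms, which carry the redundant couplings. One can also give up finite Green's functions and renormalize only the physical parameters [8].

We show that there is another option. The minimal basis can itself be chosen so that all Green's functions and $\gamma_\phi$ are finite, using only the physical couplings and the usual linear source. The operators of this basis have coefficients that depend on the dimension $d=4-2\epsilon$. Throughout, series are formal, "finite" means free of poles in $\epsilon$ at every loop order, and a factor $1/(16\pi^2)$ per loop is suppressed.

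Consider a scalar EFT, truncated at any fixed order in $1/M$, in a Green's basis. Let $\lambda$ be one of its quartic couplings. Write the coefficient of every other operator with $F$ fields as $\lambda^{F/2-1}$ times a rescaled coupling, and do the same for the bare coefficients, which carry a subscript $b$. The rescaled couplings have $\epsilon$-independent mass dimensions, and an $L$-loop correction is proportional to $\lambda^L$. They are of three kinds:

- $x$, the ratios of the other quartic couplings to $\lambda$;
- $z$, the dimensionful physical couplings, including masses;
- $r$, the coefficients of the redundant operators, which we take to be proportional to the equations of motion of the renormalizable theory.

We write $y=(x,z)$.

Two standard facts are used. First, the $\overline{\rm MS}$ counterterms of the Green's basis give finite Green's functions, $\beta$-functions and $\gamma_\phi$ [5, 9]. (With several flavors, $Z_\phi^{1/2}$ must be chosen appropriately [10]. We do not remove redundancies of the renormalizable theory, such as flavor rotations.) Second, a single insertion of an equation-of-motion operator does not mix into physical operators [2, 9]. With a dot denoting $\mu\,{\rm d}/{\rm d}\mu$, dimensional analysis then gives

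$$
\begin{aligned}
\dot\lambda&=-2\epsilon\lambda+\lambda^2(b+\dots), &\qquad \dot x&=\lambda\,(v+\dots),\\
\dot z&=\lambda\,(Az+\dots), & \dot r&=\lambda\,(Sz+Br+\dots).
\end{aligned}\tag{1.1}
$$

The ellipses are at least quadratic in $(z,r)$. The quantities $b,v,A,S,B$ are power series in $\lambda$ with coefficients polynomial in $x$. We write $A=A_0+\lambda A_1+\dots$ and similarly for the others, so that a subscript $0$ denotes a one-loop coefficient.

By a minimal basis we mean a constraint

$$
r_b=K_b(y_b,\epsilon)\tag{1.2}
$$

on the bare Lagrangian, where $K_b$ has no poles in $\epsilon$ and is a polynomial in $z_b$ of the correct mass dimension. It cannot depend on $\lambda_b$, whose dimension is fractional. The conventional choice is $K_b=0$. At first order, a field redefinition shifts $r_b$ arbitrarily and leaves $y_b$ unchanged. Any Lagrangian can therefore be brought to the form (1.2) order by order in $1/M$, and the number of parameters is the same for every $K_b$.

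At leading order in $1/M$, eq. (1.2) simply selects a different representative for each physical operator. At higher orders $K_b$ can also contain products of couplings. We call the basis *closed* if all Green's functions of $\phi$ are made finite by renormalizing $\lambda$ and $y$ and rescaling $\phi$.

**General result.** *A closed minimal basis exists to all loop orders, and $\gamma_\phi$ is finite in it, in each of the following cases.*

*(a) The only marginal coupling is $\lambda$, and*

$$
k\,b_0+\alpha_{i_1}+\dots+\alpha_{i_q}-\sigma_a\neq0,\qquad k=0,1,2,\dots,\tag{1.3}
$$

*for every product $z_{i_1}\cdots z_{i_q}$ that survives the truncation and has the mass dimension of $r_a$. Here $\alpha_i$ and $\sigma_a$ are the eigenvalues of $A_0$ and $B_0$, which are block diagonal in mass dimension.*

*(b) There are several marginal couplings, and $x$ lies in a small neighborhood of any point with $v_0\neq0$. No condition on the eigenvalues is needed. In this case $K_b$ is analytic in $x$ and is not unique.*

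The argument has two steps. The first is to construct a surface $r=K(\lambda,y,\epsilon)$ in the space of renormalized couplings that is invariant under the $d$-dimensional flow (1.1), with $K$ a power series in both $\lambda$ and $\epsilon$. After dividing by $\lambda$, the invariance condition reads

$$
\big[(-2\epsilon+\lambda b)\,\partial_\lambda+v\cdot\partial_x+(Az)\cdot\partial_z-B\big]K=Sz+N[K],\tag{1.4}
$$

where $N$ collects the contributions of the ellipses. Since these are at least quadratic, the part of $N$ of degree $q$ in $z$ contains only parts of $K$ of degree less than $q$.

Let $K^{(q)}_{k,j}$ be the coefficient of $\lambda^k\epsilon^j$ in the part of $K$ of degree $q\ge1$, with $K^{(q)}_{k,-1}=0$. Equation (1.4) becomes

$$
\big[k\,b_0+v_0\cdot\partial_x+(A_0z)\cdot\partial_z-B_0\big]K^{(q)}_{k,j}=2(k+1)K^{(q)}_{k+1,j-1}+J^{(q)}_{k,j}.\tag{1.5}
$$

The only unknowns in $J^{(q)}_{k,j}$ are coefficients of lower degree and $K^{(q)}_{k',j}$ with $k'<k$. If the equations are ordered first by $q$, then by $j$, and then by $k$, the right-hand side is always known. At each step the unknown takes values in a finite-dimensional space of polynomials in $z$.

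In case (a) there is no $x$. Bringing $A_0$ and $B_0$ to triangular form shows that the eigenvalues of the operator in eq. (1.5) are the numbers in eq. (1.3). Each step therefore has a unique solution.

In case (b), choose analytic coordinates on a small box in which $v_0\cdot\partial_x=\partial/\partial x^1$. Each step is then a linear ordinary differential equation with analytic coefficients. It has an analytic solution on the whole box, which we may take to vanish at $x^1=0$.

The second step is to show that this surface is a minimal basis for the *bare* Lagrangian, with

$$
K_b(y,\epsilon)=K(0,y,\epsilon).\tag{1.6}
$$

Evaluate $\Delta=r_b-K(0,y_b,\epsilon)$ on the surface, as a power series in $\lambda$. It vanishes at $\lambda=0$, because $y_b=y+O(\lambda)$ and $r_b=r+O(\lambda)$. It also obeys $\dot\Delta=0$, because bare couplings do not run and the flow is tangent to the surface. If $\lambda^k\Delta_k$ with $k\geq1$ were its first non-zero term, eq. (1.1) would give

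$$
\dot\Delta=-2\epsilon k\,\lambda^k\Delta_k+O(\lambda^{k+1})\neq0.
$$

Hence $\Delta=0$.

The Lagrangian in the basis (1.6) is thus identical to the renormalized Green's-basis Lagrangian at the finite couplings $(\lambda,y,K)$, so its Green's functions are finite. Since the flow stays on the surface, its field anomalous dimension is the Green's-basis $\gamma_\phi$ evaluated at $r=K$, which is finite too. This completes the argument.

Equation (1.5) determines $K_b$ through order $\epsilon^{L-1}$ from the $L$-loop $\beta$-functions. These terms suffice for finiteness through $L$ loops, where the poles have order at most $L$.

The method comes from earlier work on other problems. Equation (1.4) is a reduction equation in the sense of Zimmermann [11]. Collins [12] showed that a unique finite improvement coefficient, depending only on $\epsilon$, renormalizes the energy-momentum tensor of $\phi^4$ theory. Anselmi and Halat [13] showed that, under one-loop invertibility conditions, bare and renormalized reduction relations can both be chosen analytic in $\epsilon$. They also considered several marginal couplings. The recursion in case (a) and the limit (1.6) are essentially theirs. They work modulo the equations of motion and use the reduction to restrict the physical couplings. Here it acts on the redundant couplings, so it places no restriction on the physics.

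We next work out the $O(n)$ model of ref. [5], where the closed bases and the poles of $\gamma_\phi$ can be classified completely.

## 2 Example

We work to order $1/M^2$ with

$$
\mathcal L=\tfrac12\,\partial_\mu\phi_b\cdot\partial^\mu\phi_b-\tfrac12m_b^2\,\phi_b\cdot\phi_b-\tfrac14\lambda_b(\phi_b\cdot\phi_b)^2+\sum_{i=1,2}c_{i,b}\,\mathcal P_i+\sum_{a=1,2}r_{a,b}\,\mathcal E_a .\tag{2.1}
$$

Define

$$
\mathcal O_4=(\partial_\mu\phi_b\cdot\partial^\mu\phi_b)(\phi_b\cdot\phi_b),\qquad \mathcal O_6=(\phi_b\cdot\phi_b)^3,\qquad \mathcal R_4=(\phi_b\cdot\partial_\mu\phi_b)^2,
$$

and $E_b=(\partial^2+m_b^2+\lambda_b\,\phi_b\cdot\phi_b)\phi_b$. The operators in eq. (2.1) are

$$
\begin{aligned}
\mathcal P_1&=\lambda_b\mathcal O_4-\tfrac13\lambda_b^2\mathcal O_6, &\qquad \mathcal E_1&=(\partial^2\phi_b+\kappa_1m_b^2\phi_b)\cdot E_b,\\
\mathcal P_2&=\lambda_b^2\mathcal O_6, & \mathcal E_2&=(E_b+\kappa_2m_b^2\phi_b)\cdot E_b .
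\end{aligned}\tag{2.2}
$$

They form a Green's basis for $n\ge2$. For $n=1$, $\mathcal P_1$ is redundant and $c_1$ is omitted.

The numbers $\kappa_a$ are a convention. Changing them rescales $\phi_b$, which affects $Z_\phi$ but not the $\beta$-functions. The Green's basis of ref. [5] corresponds to $\kappa=(-1,-2)$, as shown in Appendix A.

We first find the dependence of the counterterms on $r$. Equation-of-motion operators inherit their renormalization from operators of lower dimension (see e.g. [9, 14]), and here this gives exact expressions. Let $Z$ and $Z_m=m_b^2/m^2$ be the field and mass renormalization factors of the renormalizable $O(n)$ model. To all loop orders, $m_b^2$, $\lambda_b$ and $c_b$ are independent of $r$. Up to terms proportional to $c$,

$$
\begin{gathered}
r_{1,b}=r_1,\qquad r_{2,b}=Z\,r_2,\\
\tfrac12\ln Z_\phi=\tfrac12\ln Z+m^2\big[\kappa_1r_1(Z_m-1)+\kappa_2r_2(Z_mZ-1)\big].
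\end{gathered}\tag{2.3}
$$

To prove this we may set $c=0$, since we work to first order in $(c,r)$. The substitution

$$
\phi_b=\chi+r_{1,b}(\partial^2+\kappa_1m_b^2)\chi+r_{2,b}\big(E_b[\chi]+\kappa_2m_b^2\chi\big)\tag{2.4}
$$

has unit Jacobian in dimensional regularization, and turns eq. (2.1) into the renormalizable Lagrangian for $\chi$. Put $\chi_R=Z^{-1/2}\chi$ and $E_R=Z^{1/2}E_b[\chi]$. With the counterterms (2.3), the renormalized field is

$$
\phi=Z_\phi^{-1/2}\phi_b=\chi_R+r_1(\partial^2+\kappa_1m^2)\chi_R+r_2\big(E_R+\kappa_2m^2\chi_R\big).\tag{2.5}
$$

The Green's functions of $\chi_R$ are finite. The operator $-E_R$ is the derivative of the action with respect to $\chi_R$, so the Schwinger–Dyson equations reduce one insertion of it to delta functions times Green's functions of $\chi_R$. All Green's functions of $\phi$ are therefore finite. The counterterms (2.3) are pure poles, so they are the $\overline{\rm MS}$ counterterms.

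**Closed bases.** *The theory (2.1) has exactly one closed minimal basis for each positive integer $n\neq4$, and none for $n=4$.*

At this order $K$ is linear in $c$, so we write $r=K(\lambda,\epsilon)\,c$ with $K$ a $2\times2$ matrix. The one-loop data from Appendix A are

$$
\begin{gathered}
b_0=2(n+8),\qquad B_0=0,\\
A_0=\begin{pmatrix}2(n-4)&0\\0&2(n+26)\end{pmatrix},\qquad S_0=2(n-2)\begin{pmatrix}-1&0\\1&0\end{pmatrix}.
\end{gathered}\tag{2.6}
$$

Condition (1.3) requires $k(n+8)+n-4\neq0$ and $k(n+8)+n+26\neq0$. For positive integer $n$ it fails only at $n=4$, $k=0$. This proves existence for $n\ne4$.

For the remaining claims we show that every closed basis comes from a solution of eq. (1.4). Suppose the basis (1.2) has finite Green's functions in some scheme with parameters $(\lambda',y')$ and field renormalization $Z'$. Define $\overline{\rm MS}$ couplings $(\lambda,y,r)$ by inverting the Green's-basis relations at the same bare couplings. These couplings and the ratio $Z'/Z_\phi$ are series in $\lambda'$ that are finite at tree level.

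Suppose one of them has a pole, and take the lowest loop order at which this happens. At that order the divergence of the 1PI action is the variation of the tree-level action by these poles. It cannot vanish, because the kinetic term and the operators of the Green's basis have linearly independent off-shell vertices. This contradicts the assumed finiteness.

Hence $(\lambda,y,r)$ are finite, and eliminating $(\lambda',y')$ gives a finite surface $r=Kc$ with $K(0,\epsilon)=K_b$. The surface is invariant under the flow because eq. (1.2) does not involve $\mu$. So $K$ solves eq. (1.4).

For $n\neq4$ this solution is unique, and so is the closed basis. For $n=4$ the first equation of the recursion, $K_{0,0}A_0=S_0$, has no solution: the first column vanishes on the left but not on the right. At this value of $n$, $\mathcal P_1$ has the same one-loop anomalous dimension as the redundant operator into which it mixes. The $O(4)$ model therefore has infinite one-loop Green's functions in every minimal basis.

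For $n\neq4$, the solution in Appendix B gives the closed basis

$$
\begin{aligned}
\mathcal Q_1={}&\mathcal P_1-\frac{n-2}{n-4}(\mathcal E_1-\mathcal E_2)\\
&-\epsilon\,\frac{(n-1)\big[(5n-74)\,\mathcal E_1-4(n-19)\,\mathcal E_2\big]}{3(n+2)(n-4)^2}+O(\epsilon^2),\\[4pt]
\mathcal Q_2={}&\mathcal P_2+\epsilon\,\frac{6(n+4)}{(n+17)(n+26)}(\mathcal E_1-\mathcal E_2)+O(\epsilon^2).
\end{aligned}\tag{2.7}
$$

The complete dimension-six Lagrangian, counterterms included, is $c_{1,b}\mathcal Q_1+c_{2,b}\mathcal Q_2$. The counterterms of $m^2$, $\lambda$ and $c_i$ are those of the conventional physical basis, so the $\beta$-functions and the $S$-matrix are unchanged. At $\epsilon=0$ and $m=0$,

$$
\mathcal Q_1\propto\mathcal O_4+(n-2)\mathcal R_4-\tfrac13(n-1)\lambda_b\mathcal O_6 .
$$

The cancellation can be seen directly in the two-loop counterterms of ref. [5]. For $c_1=0$ they give

$$
\begin{aligned}
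c_{2,b}&=c_2\Big[1+\frac{(n+26)\lambda}{\epsilon}+\frac{(n+17)(n+26)\lambda^2}{\epsilon^2}-\frac{3(37n+322)\lambda^2}{2\epsilon}\Big],\\
r_{1,b}&=r_1+\frac{6(n+4)\lambda^2}{\epsilon}\,c_2 .
\end{aligned}\tag{2.8}
$$

The double pole of $c_{2,b}$, multiplied by the $O(\epsilon)$ term of $\mathcal Q_2$, is exactly the counterterm required in $r_{1,b}$. The other products are finite. This $O(\epsilon)$ term is non-zero for every positive $n$, so no basis with $\epsilon$-independent coefficients is closed. For such bases the Green's functions are indeed infinite, as argued in ref. [5].

**Poles of the field anomalous dimension.** In a general minimal basis, one fixes the renormalized redundant couplings on a finite surface $r=K(\lambda,\epsilon)\,c$ that need not be invariant. The anomalous dimension $\check\gamma_\phi$ is the derivative of $\frac12\ln Z_\phi|_{r=Kc}$ along the flow of the physical couplings. The calculation of ref. [5] has $K=0$.

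The rate at which the true flow leaves the surface is the finite quantity

$$
s=\Big[\dot r-\mu\frac{\rm d}{{\rm d}\mu}(Kc)\Big]_{r=Kc}.\tag{2.9}
$$

By the chain rule, $\gamma_\phi-\check\gamma_\phi=\frac12\sum_a s_a\,\partial\ln Z_\phi/\partial r_a$, where $\gamma_\phi$ is the finite Green's-basis result. Equation (2.3) then gives, to all loop orders,

$$
\check\gamma_\phi=\gamma_\phi\big|_{r=Kc}-m^2\big[\kappa_1s_1(Z_m-1)+\kappa_2s_2(Z_mZ-1)\big].\tag{2.10}
$$

*It follows that $\check\gamma_\phi$ is finite if and only if*

$$
\kappa_1s_1=\kappa_2s_2=0,\tag{2.11}
$$

*and that otherwise it has poles of unbounded order.*

Sufficiency is immediate. For necessity, suppose $\epsilon^N\check\gamma_\phi$ is finite for some $N\geq0$. Fix $i$, and let $f_a$ be the coefficient of $c_i$ in $\epsilon^N\kappa_as_a$. Then

$$
G=Z_m\big[f_1+f_2+f_2(Z-1)\big]
$$

is a power series in $\lambda$ and $\epsilon$, as are $f_1$ and $f_2$. Substitute $\lambda=\epsilon u/(n+8)$ and expand in $\epsilon$ at fixed $u$. Every coefficient of such a power series is a polynomial in $u$.

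On the other hand, integrating the lowest-order renormalization group equations of the renormalizable model gives

$$
Z_m=(1-u)^{-p}+O(\epsilon),\qquad Z-1=\epsilon\,\frac{n+2}{(n+8)^2}\big[u+\ln(1-u)\big]+O(\epsilon^2),\tag{2.12}
$$

with $p=(n+2)/(n+8)$. Unless $f_1=f_2=0$, the lowest-order coefficient of $G$ is therefore

$$
(1-u)^{-p}\,\big\{U(u)+V(u)\,[u+\ln(1-u)]\big\},
$$

with polynomials $U$ and $V$ that are not both zero. Since $0<p<1$, this behaves near $u=1$ as a non-integer power of $1-u$, possibly times a logarithm. It is not a polynomial, so $f_1=f_2=0$.

The criterion has three consequences.

First, for $\kappa=(0,0)$ the anomalous dimension is finite to all orders in *every* minimal basis and for *every* $n$. This includes $n=4$ and the basis $\{\mathcal O_4,\mathcal O_6\}$. It is enough to choose $\partial^2\phi_b\cdot E_b$ and $E_b\cdot E_b$ as the redundant operators, because $Z_\phi$ is then independent of their couplings. The two-loop result is eq. (A.6). The Green's functions remain infinite unless the basis is closed.

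Second, with the redundant operators of ref. [5], $\check\gamma_\phi$ is finite only if $s=0$, which singles out the closed basis. At $n=4$, the one-loop $c_1$ component of $s$ does not depend on $K$, and every minimal basis has the two-loop pole $24\lambda^2m^2c_1/\epsilon$.

Third, eq. (2.10) resums the divergence found in ref. [5]. For $K=0$ and $\kappa=(-1,-2)$, the leading poles, of order $1/\epsilon^{L-1}$ at $L$ loops, add up to

$$
\check\gamma_\phi\big|_{\text{leading poles}}=2(n-2)\,\lambda m^2c_1\left[\Big(1-\frac{(n+8)\lambda}{\epsilon}\Big)^{-\frac{n+2}{n+8}}-1\right].\tag{2.13}
$$

The first term of the expansion is the known two-loop pole. All three-loop poles are given in eq. (B.4).

A minimal set of couplings is thus compatible with finite Green's functions, provided the basis is continued to $d$ dimensions appropriately. The construction holds the rescaled couplings fixed, so it is not uniform as $\lambda\to0$ at fixed coefficients of $\mathcal O_4$ and $\mathcal O_6$. We have not examined condition (1.3) for the $O(n)$ model beyond dimension six, and we have not treated gauge theories.

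## A Green's basis results

The two-loop input is taken from ref. [5]. Its Green's basis has coefficients $C_4$, $C_6$, $D_4$ and $D_2$ for $\mathcal O_4$, $\mathcal O_6$, $\mathcal R_4$ and $\partial^2\phi_b\cdot\partial^2\phi_b$. Its physical dimension-six couplings are

$$
\overline C_4=C_4-\tfrac12D_4,\qquad \overline C_6=C_6+\tfrac12\lambda D_4+\lambda^2D_2 .
$$

Expand eq. (2.1) using $(\phi_b\cdot\phi_b)\,\phi_b\cdot\partial^2\phi_b=-\mathcal O_4-2\mathcal R_4$, valid up to a total derivative. The kinetic term is canonical for all $r_b$ precisely when $\kappa=(-1,-2)$. Our $m^2$ and $\lambda$ are then the physical parameters $\overline m^2$ and $\bar\lambda$ of ref. [5], and

$$
\overline C_4=\lambda c_1,\qquad \overline C_6=\lambda^2\big(c_2-\tfrac13c_1\big),\qquad D_4=-2\lambda(r_1+2r_2),\qquad D_2=r_1+r_2 .\tag{A.1}
$$

These relations do not involve $\epsilon$, so they map pure-pole counterterms to pure-pole counterterms.

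### A.1 Counterterms

To two loops, the renormalizable model has

$$
Z=1-\frac{(n+2)\lambda^2}{2\epsilon},\qquad Z_m=1+\frac{(n+2)\lambda}{\epsilon}+(n+2)\lambda^2\Big[\frac{n+5}{\epsilon^2}-\frac{5}{2\epsilon}\Big].\tag{A.2}
$$

The bare field at general $\kappa$ is $1+m_b^2\,\kappa\cdot r_b$ times the bare field at $\kappa=0$, so

$$
Z_\phi=Z_\phi\big|_{\kappa=0}\,\big(1+2m_b^2\,\kappa\cdot r_b-2m^2\,\kappa\cdot r\big).
$$

Applying this to the counterterms of ref. [5] gives

$$
\begin{aligned}
Z_\phi\big|_{\kappa=0}=Z+m^2\Big[&\frac{4(n-1)\lambda c_1}{\epsilon}+\frac{6(n-1)(n+2)\lambda^2c_1}{\epsilon^2}\\
&+\frac{\lambda^2\,[4(n+3)c_1-12(n+4)c_2]}{\epsilon}\Big].
\end{aligned}\tag{A.3}
$$

The redundant couplings cancel, as eq. (2.3) requires.

### A.2 β-Functions and $\gamma_\phi$

We use the following results of ref. [5]. The $1/M^2$ corrections to the first two are not needed.

$$
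\begin{aligned}
\beta_\lambda&=2(n+8)\lambda^2-12(3n+14)\lambda^3,\\
\beta_{m^2}&=(n+2)(2\lambda-10\lambda^2)\,m^2,\\
\beta_{\overline C_4}&=(n+2)(4\lambda-34\lambda^2)\,\overline C_4,\\
\beta_{\overline C_6}&=\big[20\lambda^2-\tfrac83(23n+259)\lambda^3\big]\overline C_4+\big[6(n+14)\lambda-42(7n+54)\lambda^2\big]\overline C_6,\\
\beta_{D_4}&=-4(n-2)(\lambda+\lambda^2)C_4+\big[4(n+3)\lambda-14(n+6)\lambda^2\big]D_4\\
&\quad+48(n+4)\lambda C_6+8(5n+22)\lambda^3D_2,\\
\beta_{D_2}&=\tfrac23(n+2)\lambda\,(C_4+D_4)+2(n+2)\lambda^2D_2,\\
\gamma_\phi&=-2nm^2\overline C_4-(n+2)m^2D_4\\
&\quad+(n+2)\big[\lambda^2+\lambda m^2(2\overline C_4+7D_4+4\lambda D_2)\big].
\end{aligned}\tag{A.4}
$$

In the variables (A.1) the flow is

$$
\begin{aligned}
\dot c_1&=2(n-4)\lambda c_1+2(n+50)\lambda^2c_1,\\
\dot c_2&=2(n+26)\lambda c_2+\lambda^2\big[\tfrac{40}{3}(n-1)c_1-6(37n+322)c_2\big],\\
\dot r_1&=-2(n-2)\lambda c_1+\lambda^2\big[-\tfrac23(13n+38)c_1+24(n+4)c_2\big],\\
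\dot r_2&=2(n-2)\lambda c_1+\lambda^2\big[\tfrac43(7n+20)c_1-24(n+4)c_2-2(n+2)r_2\big].
\end{aligned}\tag{A.5}
$$

The only dependence on $r$ is the last term, in agreement with eq. (2.3).

For general $\kappa$, the field anomalous dimension is $\gamma_\phi=\gamma_\phi|_{\kappa=0}-\mu\,{\rm d}(m^2\kappa\cdot r)/{\rm d}\mu$, where

$$
\gamma_\phi\big|_{\kappa=0}=\Big\{-4(n-1)m^2\overline C_4\Big\}_1+\Big\{(n+2)\lambda^2+8\lambda m^2\overline C_4+24(n+4)m^2\overline C_6\Big\}_2 .\tag{A.6}
$$

The subscripts give the loop order. Differentiating eq. (A.3) with the physical $\beta$-functions alone gives the same finite result.

## B Physical basis results

### B.1 The closed basis

Write $K=K_{0,0}+\lambda K_{1,0}+\epsilon K_{0,1}+\dots$. The first three equations of the recursion (1.5) are

$$
\begin{gathered}
K_{0,0}A_0=S_0,\qquad K_{0,1}A_0=2K_{1,0},\\
K_{1,0}(b_0+A_0)=S_1-K_{0,0}A_1+B_1K_{0,0}.
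\end{gathered}\tag{B.1}
$$

The matrices $A_1$, $S_1$ and $B_1$ are the $\lambda^2$ coefficients in eq. (A.5), and $b_0+A_0={\rm diag}\big(4(n+2),4(n+17)\big)$. For $n\neq4$ the solution is

$$
\begin{gathered}
K_{0,0}=\frac{n-2}{n-4}\begin{pmatrix}-1&0\\1&0\end{pmatrix},\qquad K_{0,1}=K_{1,0}\;{\rm diag}\Big(\frac1{n-4},\frac1{n+26}\Big),\\[6pt]
K_{1,0}=\begin{pmatrix}-\dfrac{(n-1)(5n-74)}{3(n+2)(n-4)}&\dfrac{6(n+4)}{n+17}\\[12pt]\dfrac{4(n-1)(n-19)}{3(n+2)(n-4)}&-\dfrac{6(n+4)}{n+17}\end{pmatrix}.
\end{gathered}\tag{B.2}
$$

The operators in eq. (2.7) are $\mathcal Q_i=\mathcal P_i+\sum_aK(0,\epsilon)_{ai}\,\mathcal E_a$.

### B.2 Poles of $\gamma_\phi$

For $K=0$ and $\kappa=(-1,-2)$, the pole part of eq. (2.10) is

$$
m^2\big[(s_1+2s_2)(Z_m-1)+2s_2Z_m(Z-1)\big].
$$

From eq. (A.5),

$$
\begin{aligned}
s_1+2s_2&=\big\{2(n-2)\overline C_4\big\}_1+\big\{2(n-2)\lambda\overline C_4-24(n+4)\overline C_6\big\}_2+\dots,\\
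s_2&=\big\{2(n-2)\overline C_4\big\}_1+\dots
\end{aligned}\tag{B.3}
$$

Together with eq. (A.2), this fixes all poles through three loops:

$$
\begin{aligned}
\check\gamma_\phi\big|_{\rm poles}={}&\frac1\epsilon\Big\{2(n^2-4)\lambda m^2\overline C_4\Big\}_2+\frac1{\epsilon^2}\Big\{2(n^2-4)(n+5)\lambda^2m^2\overline C_4\Big\}_3\\
&-\frac1\epsilon\Big\{5(n^2-4)\lambda^2m^2\overline C_4+24(n+2)(n+4)\lambda m^2\overline C_6\Big\}_3 .
\end{aligned}\tag{B.4}
$$

The two-loop term agrees with eq. (B.9) of ref. [5]. It vanishes for $n=2$, where the divergence first appears at three loops.
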